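\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\G}{{\mathfrak g}}
\newcommand{\HH}{{\mathfrak h}}
\newcommand{\K}{{\mathfrak k}}
\newcommand{\A}{{\mathfrak a}}
\newcommand{\B}{{\mathfrak b}}
\newcommand{\PP}{{\mathfrak p}}
\newcommand{\Sl}{{\mathfrak s}}
\newcommand{\MM}{{\mathfrak m}}
\newcommand{\N}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ker}{\operatorname{Ker}}

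\begin{document}

\title[Quantum Manin quadruples]{Quantum Manin quadruples:\\ a converse theorem and obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Enriquez and Kosmann-Schwarzbach showed that quantizing a Manin quadruple
quantizes the associated Poisson homogeneous space. We prove that every
quantization of this space, over any quantization of the group, arises in this
way, for Lie algebras as well as for Lie superalgebras. We then exhibit a
finite-dimensional Manin quadruple of Lie superalgebras which has no quantization.
\end{abstract}

\maketitle

\section*{Introduction}

Drinfeld's classification \cite{Dr:hom} attaches to a formal Poisson homogeneous
space $X$ of a Poisson-Lie group $G_+$ a Lagrangian subalgebra $\HH$ of the double
$\G=\G_+\oplus\G_-$, and recovers $X$ as $G_+/(G_+\cap H)$. The datum
$(\G,\G_+,\G_-,\HH)$ is a Manin quadruple. Etingof and Kazhdan \cite{EK} quantized
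the ambient space $G/H$, and asked which Poisson homogeneous spaces can be
quantized. Enriquez and Kosmann-Schwarzbach \cite{EKS} defined quantizations of
Manin quadruples by means of quasi-Hopf algebras and twists. They proved that each
of these produces a quantization of $X$, as a quotient of a quantization of $G/H$.
One may ask whether the hypothesis of their theorem is necessary, and whether it
is always fulfilled.

In this paper, we show that it is necessary. Every quantization of $X$, over an
arbitrary quantization of $\G_+$, is a quotient of a canonical quantization of
$G/H$ (Theorem \ref{thm:ambient}), and comes from a quantization of the quadruple
(Theorem \ref{thm:main}). The latter can be chosen to satisfy a natural condition
on its $R$-matrix, and it is then unique up to conjugation and twist. The
construction of \cite{EKS} thus becomes a one-to-one correspondence. The proofs
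use no associator and apply to Lie superalgebras.

In Section \ref{sect:examples}, we show that the hypothesis can fail. We give a
Lie superalgebra $\A$ of dimension $17|16$ such that, for every Lie bialgebra
structure on $\A$, a certain Poisson homogeneous space of dimension $1|5$ has no
quantization over any quantization of $\A$ (Theorem \ref{thm:counter}). For one of
these structures, the space is of group type. The same argument gives a
three-dimensional example for an ordinary Lie algebra of infinite dimension. A
variant gives an obstruction for an ordinary Lie algebra of finite rank over
$\CC[\epsilon]/(\epsilon^3)$ (Proposition \ref{prop:family}).

We do not decide the existence question for ordinary finite-dimensional Lie
algebras over $\CC$. For them, our results show that the problem of \cite{EKS} and
the question of \cite{EK} are the same, and that they cannot be solved by universal
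formulas.

\section{Manin quadruples and their quantizations}

In this section, we fix conventions and recall the definitions and the theorem of
\cite{EKS}.

\subsection{Conventions}

Vector spaces are complex and $\ZZ/2$-graded, structure maps are even, and formulas
are read with the Koszul sign rule. We usually omit the prefix ``super''; the {\it
ordinary} case is that in which all odd parts vanish. Lie algebras are
finite-dimensional until Section \ref{sect:examples}.

Modules over $\CC[[\hbar]]$ are topologically free unless otherwise stated, and
their tensor products are completed. We write $E^*$ for the dual of $E$, $\bar E$
for $E/\hbar E$, and $\equiv$ for congruence modulo $\hbar$. A closed submodule
$E'\subset E$ is a {\it flat deformation} of a subspace $W\subset\bar E$ if
$E'\cap\hbar E=\hbar E'$ and the image of $E'$ in $\bar E$ is $W$. Such a submodule
is a direct summand, and two nested flat deformations of the same subspace are
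equal. Counits are denoted by $\eps$, and $B_0$ is the augmentation ideal of $B$.

Let $\Delta_0$ be the coproduct of an enveloping algebra $U\A$, and let $d$ be the
cobar differential on $\bigoplus_n(U\A)^{\otimes n}$. Recall from \cite{Dr:qH} that
every cocycle is the sum of a coboundary and an element of $\wedge^n\A$, namely its
antisymmetrization, and that a coboundary lying in $\wedge^n\A$ is zero. The same
holds for the normalized subcomplex. These facts concern only the coalgebra
$U\A\simeq S(\A)$, and hold in any dimension and in the super case.

\subsection{Poisson homogeneous spaces}

Let $\A$ be a Lie bialgebra and $\K$ a Lie subalgebra. The function algebra of the
corresponding formal homogeneous space $X$ is the dual of the coalgebra
$U\A/(U\A)\K$.

\begin{defin}\label{def:space}
Let $X$ be Poisson homogeneous and let $U$ be a quantized enveloping algebra which
quantizes $\A$. A {\em quantization of $X$ over $U$} is a left $U$-module coalgebra
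$C$, with reduction $\bar C=U\A/(U\A)\K$, such that
$\hbar^{-1}(\Delta_C-\Delta_C^{op})$ reduces to the transpose of the Poisson
bracket. Isomorphisms are required to reduce to the identity.
\end{defin}

The quantized function algebra is $C^*$. Thus, as in \cite[\S 2.2]{EK}, its product
and the action of $U$ on it are continuous for the topology of formal series. The
quantizations produced in \cite{EKS} have this property.

Let $(\G,\G_+,\G_-,\HH)$ be a Manin quadruple: $\G$ has a nondegenerate invariant
symmetric form, $\G_+,\G_-,\HH$ are Lagrangian subalgebras, and
$\G=\G_+\oplus\G_-$. Let $r\in\G_+\otimes\G_-$ be the canonical element, and set
$$
\K=\G_+\cap\HH,\qquad \bar M=U\G/(U\G)\HH,\qquad \bar C=U\G_+/(U\G_+)\K .
$$
Then $\bar C\subset\bar M$. We write $\bar v$ for the class of $1$ in such
quotients. The map $m\mapsto-r\Delta_0(m)$ is the transpose of a Poisson bracket on
$G/H$. It sends $\bar C$ to $\bar C\otimes\bar C$, and so defines the Poisson
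homogeneous space $X=G_+/(G_+\cap H)$ \cite[\S 1]{EKS}. Every formal Poisson
homogeneous space of $G_+$ is of this form \cite{Dr:hom}.

\subsection{Quantization of Manin quadruples}

For a Lagrangian complement $L$ of $\HH$, let $r_{\HH,L}\in\HH\otimes L$ be the
canonical element.

\begin{defin}[\cite{EKS}, Definitions 2.2 and 3.1]\label{def:quad}
A {\em quantization of the Manin quadruple} consists of a quasitriangular Hopf
algebra $(A,\Delta,\cR)$ quantizing $(\G,r)$, a Hopf subalgebra $A_+$, a subalgebra
$B$ and an element $F\in1+\hbar A_0\otimes A_0$, such that

1) $A_+$, $B$ and $B\cap A_+$ are flat deformations of $U\G_+$, $U\HH$ and $U\K$;

2) $F\Delta(B)F^{-1}\subset B\otimes B$, and $B^{\otimes3}$ contains
$$
\Phi_B=F^{12}(\Delta\otimes\id)(F)\big(F^{23}(\id\otimes\Delta)(F)\big)^{-1};
$$

3) $\hbar^{-1}(F-F^{21})\equiv r-r_{\HH,L}$ for some $L$;

4) $F^{-1}\in A_+\otimes A_++AB_0\otimes A+A\otimes AB_0$.

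\noindent We call it {\em strict} if $F^{21}\cR F^{-1}\in B\otimes A$.
\end{defin}

Set $M_B=A/AB_0$, let $v$ be the class of $1$, and set $C_B=A_+v$. By condition 1,
$C_B$ is a flat deformation of $\bar C$ in $M_B$. Condition 4, like its counterpart
in \cite{EKS}, says that $F^{-1}(v\otimes v)\in C_B\otimes C_B$. Theorems 2.1 and
3.1 of \cite{EKS} state that the coproduct
\begin{equation}\label{eq:coprod}
av\mapsto\Delta(a)F^{-1}(v\otimes v)
\end{equation}
makes $M_B$ a quantization of $G/H$ over $A$, and $C_B$ a quantization of $X$ over
$A_+$. The duals of $M_B$ and $C_B$ are the algebras $(A^*)^B$ and $(A^*)^B/I$ of
\cite{EKS}. The proofs given there hold in the super case.

Any quantization $A_+$ of $\G_+$ is a Hopf subalgebra of its Drinfeld double
$(A,\Delta,\cR)$, which quantizes $(\G,r)$; see \cite[\S 13]{Dr:QG}, and
\cite{Geer} for the super case. The double contains a Hopf subalgebra $A_-$
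deforming $U\G_-$, multiplication $A_-\otimes A_+\to A$ is bijective, and
$$
\cR\in A_+\otimes A_-,\qquad
(\Delta\otimes\id)\cR=\cR^{13}\cR^{23},\qquad
(\id\otimes\Delta)\cR=\cR^{13}\cR^{12}.
$$
In Sections \ref{sect:ambient} and \ref{sect:converse}, $A_+$ is an arbitrary
quantization of $\G_+$ and $A$ is its double.

\section{From $G_+/(G_+\cap H)$ to $G/H$}\label{sect:ambient}

In this section, we start from a quantization $C$ of $X$ over $A_+$ and construct a
quantization of $G/H$ which contains it.

\subsection{The induced coalgebra}

Let $N=A\otimes_{A_+}C=A_-\otimes C$. This is an $A$-module coalgebra, with
$\Delta_N(ac)=\Delta(a)\Delta_C(c)$. Its reduction is $U\G/(U\G)\K$, so $\bar
N^*=\cO_{G/K}$, where $K$ is the formal group of $\K$. For $c\in C$ and $f\in C^*$,
set
$$
\vartheta(c)=\hbar^{-1}\big(\cR\Delta_C(c)-\Delta_C^{op}(c)\big)\in C\otimes N,
\qquad \vartheta_f(c)=(f\otimes\id)\vartheta(c).
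$$
Let $J\subset N$ be the closed span of the elements $a\vartheta_f(c)$, $a\in A_-$.
Define operators $D_f$ on $N^*$ by
$$
(D_fz)(ac)=z(a\vartheta_f(c)),\qquad a\in A_-,\ c\in C.
$$
The annihilator of $J$ is the common kernel of the $D_f$. The formula for
$(\id\otimes\Delta)\cR$ gives
\begin{equation}\label{eq:leibniz}
(\id\otimes\Delta_N)\vartheta(c)=\sum\cR^{13}\,\vartheta(c_{(1)})^{12}\,c_{(2)}^{3}
+\sum c_{(1)}^{2}\,\vartheta(c_{(2)})^{13},
\end{equation}
where superscripts indicate positions in $C\otimes N\otimes N$.

\begin{lemma}\label{lemma:fields}
a) $J$ is an $A$-submodule of $N$, and its image in $\bar N$ is the kernel of
$\bar N\to\bar M$.

b) The reductions $\bar D_f$ are vector fields on $G/K$, tangent to the fibres of
$G/K\to G/H$. As $\bar f$ runs over a coordinate system of $X$, they form a basis
of the $\cO_{G/K}$-module of such vector fields.

c) $N^*$ is a $C^*$-bimodule in such a way that $D_fz=\hbar^{-1}(fz-zf)$. Modulo
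$\hbar$, both actions are the multiplication by the same function on $G/K$.
\end{lemma}

{\em Proof.} For $a\in A_+$ we have $\vartheta(ac)=\Delta^{op}(a)\vartheta(c)$, so
$$
(1\otimes a)\vartheta(c)=\sum(S^{-1}(a_{(2)})\otimes1)\,\vartheta(a_{(1)}c),
$$
where $S$ is the antipode. The closed span of the $\vartheta_f(c)$ is therefore
stable under $A_+$. Since $A=A_-A_+$, $J$ is a submodule.

The reduction of $\vartheta$ is $\bar\vartheta=r\Delta_0+\pi$, where $\pi:\bar
C\to\bar C\otimes\bar C$ is the transposed Poisson bracket. By the definition of
$\pi$, the image of $\bar\vartheta(c)$ in $\bar C\otimes\bar M$ is zero. Let
$\MM=\G_+/\K$ be the space of primitive elements of $\bar C$. The element $\pi(\bar
v)$ equals $-r(\bar v\otimes\bar v)$ in $\bar M\otimes\bar M$, so it lies in
$\MM\otimes\MM$. Hence $\bar\vartheta(\bar v)$ lies in $\MM\otimes(\G/\K)$, and, as
it vanishes in $\MM\otimes(\G/\HH)$, it defines a map
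\begin{equation}\label{eq:iso}
\MM^*\to\HH/\K .
\end{equation}
The composite of this map with $\HH/\K\to\G/\G_+=\G_+^*$ is given by $r$, and is
the inclusion $\MM^*\subset\G_+^*$. Both sides of (\ref{eq:iso}) have the same
dimension, so (\ref{eq:iso}) is bijective. The image of $J$ in $\bar N$ thus lies
in the kernel of $\bar N\to\bar M$ and contains $\HH\bar v$, which generates this
kernel. This proves a.

By (\ref{eq:leibniz}), the map $ac\mapsto a\vartheta_f(c)$ reduces to a
coderivation of $\bar N$. So $\bar D_f$ is a vector field, and it annihilates
$\cO_{G/H}$ by a. Its value at the origin is the image of $d\bar f$ under
(\ref{eq:iso}). Part b follows by Nakayama's lemma.

For c, consider the maps $N\to C\otimes N$ and $N\to N\otimes C$ given by
$$
ac\mapsto(1\otimes a)\cR\Delta_C(c),\qquad ac\mapsto(a\otimes1)\Delta_C(c),
\qquad a\in A_- .
$$
They are $A_-$-linear, so the bicomodule axioms need only be checked on $C$. Let
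$\Delta^{(2)}_C$ be the iterated coproduct. As $\cR\in A_+\otimes A_-$, both sides
of the left coaction axiom equal $\cR^{13}\cR^{23}\Delta^{(2)}_C(c)$, and the two
composites of the two coactions equal $\cR^{12}\Delta^{(2)}_C(c)$. The right
coaction axiom is clear. The transposed maps give the bimodule structure. Modulo
$\hbar$, $f$ acts on either side as multiplication by $\eps\otimes\bar f\in(U\G_-
\otimes\bar C)^*$. \hfill\qed\medskip

\subsection{Quantization of $G/H$}

An $A$-module coalgebra $M$ is {\it $\cR$-cocommutative} if
$\cR\Delta_M=\Delta_M^{op}$. If it deforms $\bar M$, it is then a quantization of
$G/H$.

\begin{thm}\label{thm:ambient}
Let $C$ be a quantization of $X$ over $A_+$. There is an $\cR$-cocommutative
quantization $M$ of $G/H$ over $A$, together with a morphism of $A_+$-module
coalgebras $C\to M$ which reduces to the inclusion $\bar C\subset\bar M$. These
data are unique up to a unique isomorphism.
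\end{thm}

{\em Proof.} Set $M=N/J$. It is separated and complete, and its reduction is $\bar
M$ by Lemma \ref{lemma:fields}a. We must show that it is topologically free.

We claim that every $\bar z\in\cO_{G/H}$ lifts to an element of $N^*$ annihilated
by all the $D_f$. Any lift $z$ satisfies $D_fz\equiv0$. Assume that
$D_fz\in\hbar^kN^*$ for all $f$, where $k\geq1$, and let $\gamma(f)$ be the
reduction of $\hbar^{-k}D_fz$. Lemma \ref{lemma:fields}c gives
$$
D_{fg}z=f(D_gz)+(D_fz)g,\qquad [D_f,D_g]=D_{\hbar^{-1}[f,g]} .
$$
By the first identity, $f\mapsto\bar D_f$ and $\gamma$ are continuous derivations
on $\cO_X$. By Lemma \ref{lemma:fields}b, there is therefore a $1$-form $\alpha$
along the fibres of $G/K\to G/H$ such that $\alpha(\bar D_f)=\gamma(f)$ for all
$f$. By the second identity,
$$
\bar D_f\gamma(g)-\bar D_g\gamma(f)=\gamma(\{f,g\})=\alpha([\bar D_f,\bar D_g]),
$$
so $\alpha$ is closed. By the formal Poincar\'e lemma, $\alpha$ is the fibrewise
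differential of a function $\bar w$. If $w$ lifts $\bar w$, then
$D_f(z-\hbar^kw)\in\hbar^{k+1}N^*$ for all $f$. This process converges, which
proves the claim.

A linear section of $M\to\bar M$ gives a surjection $\bar M[[\hbar]]\to M$. Suppose
that $\hbar^kx$ is in its kernel, with $\bar x\neq0$. Choose $\bar z$ with $\bar
z(\bar x)\neq0$, and lift it to a linear form $z$ on $M$. Then $z(\hbar^kx)\neq0$,
a contradiction. So $M$ is topologically free.

Let $q:N\to M$ be the projection. We have $(\id\otimes q)\vartheta=0$. By
(\ref{eq:leibniz}), the $A$-linear map $(q\otimes q)\Delta_N$ annihilates all
$\vartheta_f(c)$, hence $J$. The counit also annihilates $J$. So $M$ is an
$A$-module coalgebra. The equality $\cR\Delta_M=\Delta_M^{op}$ holds on $q(C)$, and
therefore on $Aq(C)=M$.

If $C\to M'$ is another solution, the induced map $N\to M'$ annihilates $J$. The
resulting map $M\to M'$ reduces to the identity, so it is an isomorphism. It is
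unique because $C$ generates $M$. \hfill\qed\medskip

\begin{remark}
The algebra $M^*$ is a version of Davydov's full centre \cite{Dav} of the algebra
$C^*$. The model for Theorem \ref{thm:ambient} is the correspondence between module
categories and Lagrangian algebras for fusion categories \cite{DMNO}. The point
which is specific to our situation is the flatness of $M$.
\end{remark}

\section{From $G_+/(G_+\cap H)$ to the Manin quadruple}\label{sect:converse}

In this section, we reconstruct the subalgebra $B$ and the twist $F$.

\subsection{Coactions on the regular module}

Let $U$ be a quantized enveloping algebra with $\bar U=U\A$. Comodules will be
right comodules in the category of left $U$-modules. Let $P$ be the regular module.
We identify a module map $P\to V$ with the image of $1$.

\begin{lemma}\label{lemma:coact}
Let $D$ be a $U$-module coalgebra.

a) Let $P$ and $V$ be $D$-comodules. Assume that $\rho_P(1)\equiv1\otimes g$, where
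$g\in\bar D$ is group-like, and that $\bar V$ is a cofree $\bar D$-comodule. Then
the space $\Hom^D(P,V)\subset V$ of comodule maps is a flat deformation of
$\{x\in\bar V\mid\rho_V(x)=x\otimes g\}$.

b) Assume that $\bar D=U\A/(U\A)\B$ for a subalgebra $\B$. There is $T\in U\otimes
D$, $T\equiv1\otimes\bar v$, such that $\rho(a)=\Delta(a)T$ is a coaction on $P$.
For any such $T$, the subalgebra
$$
U_T=\{b\in U\mid\Delta(b)T=T(b\otimes1)\}
$$
is a flat deformation of $U\B$.
\end{lemma}

{\em Proof.} a) The modules $\Hom_U(P,V\otimes D^{\otimes n})=V\otimes D^{\otimes
n}$ form a complex, with
$$
d\phi=(\rho_V\otimes\id)\phi+\sum_{i=1}^n(-1)^i\Delta_i\phi
+(-1)^{n+1}(\phi\otimes\id)\rho_P ,
$$
where $\Delta_i$ is the coproduct of the $i$th copy of $D$. Its $0$-cocycles are
the comodule maps. Its reduction is the cobar complex of $\bar V$, which is acyclic
in positive degrees since $\bar V$ is cofree. So every $0$-cocycle of the reduction
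lifts, order by order.

b) By the Poincar\'e-Birkhoff-Witt theorem, $U\A\simeq\bar D\otimes U\B$ is a
cofree $\bar D$-comodule, with coinvariants $U\B$. For a module map $\rho:P\to
P\otimes D$ which lifts this coaction, set
$o=(\rho\otimes\id)\rho-(\id\otimes\Delta_D)\rho$. Expanding shows that $do=0$,
where $d$ is given by the above formula with $\rho_V=\rho_P=\rho$. If $o$ is
divisible by $\hbar^k$, its leading coefficient is thus a $2$-cocycle of the cobar
complex, hence a coboundary. Adding $\hbar^k\phi$ to $\rho$ adds $d\phi$ to this
coefficient, so we can remove it. In the limit, $\rho$ is coassociative. Then
$(\id\otimes\eps)\rho$ is an idempotent congruent to the identity, so $\rho$ is
counital. Finally, $U_T$ consists of the $b$ such that right multiplication by $b$
is a comodule map, and part a applies. \hfill\qed\medskip

\subsection{The converse theorem}

\begin{thm}\label{thm:main}
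Let $(\G,\G_+,\G_-,\HH)$ be a Manin quadruple, let $A_+$ be any quantization of
$\G_+$, and let $A$ be its double.

a) For every quantization $C$ of $X$ over $A_+$, there is a strict quantization
$(A,A_+,B,F)$ of the quadruple such that $C_B\simeq C$.

b) Two strict quantizations $(A,A_+,B,F)$ and $(A,A_+,B',F')$ give isomorphic
quantizations of $X$ if and only if
\begin{equation}\label{eq:equiv}
B'=uBu^{-1},\qquad F'=(u\otimes u)F_0F\Delta(u)^{-1}
\end{equation}
for some $F_0\in1+\hbar B_0\otimes B_0$ and some $u\in A_++AB_0$ with $u\equiv1$
and $\eps(u)=1$.
\end{thm}

{\em Proof.} {\it Step 1: the algebra $B$.} Embed $C$ in $M$ by Theorem
\ref{thm:ambient}. Apply Lemma \ref{lemma:coact}b to $A_+$ and $C$. We obtain $T\in
A_+\otimes C\subset A\otimes M$. The formula $\rho(a)=\Delta(a)T$ also defines a
coaction of $M$ on the regular $A$-module $P$, since coassociativity need only be
checked at $a=1$. Set $B=A_T$. Then $B\cap A_+=(A_+)_T$, and Lemma
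\ref{lemma:coact}b gives condition 1 of Definition \ref{def:quad}.

Let $v=(\eps\otimes\id)T\in C$. As $v\equiv\bar v$, we have $Av=M$ and $A_+v=C$.
Applying $\eps\otimes\id$ to the definition of $B$ gives $bv=\eps(b)v$ for $b\in
B$. The kernel of $a\mapsto av$ is a flat deformation of $(U\G)\HH$, and it
contains $AB_0$, whose image in $U\G$ is $(U\G)\HH$. By successive approximation,
this kernel is $AB_0$.

{\it Step 2: comodule maps $P\to P^{\otimes n}$.} The category of $A$-modules has
the braiding $\beta=\sigma\circ\cR$, where $\sigma$ is the flip. We use it to form
tensor products of coalgebras and of comodules; these operations are associative
and functorial. Since $\beta\Delta_M=\Delta_M$, the iterated coproduct $M\to
M^{\otimes n}$ is a coalgebra morphism. So both $P$ and $P^{\otimes n}$ are
$M^{\otimes n}$-comodules. By Lemma \ref{lemma:coact}a,
$$
E_n=\Hom^{M^{\otimes n}}(P,P^{\otimes n})\subset A^{\otimes n}
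$$
is a flat deformation of $(U\HH)^{\otimes n}$. It is stable under right
multiplication by $B^{\otimes n}$. Therefore
\begin{equation}\label{eq:free}
E_n=\Psi B^{\otimes n}\quad\text{for every }\Psi\in E_n\text{ with }\Psi\equiv1 .
\end{equation}

The module $P\otimes P$ has two coactions of $M$,
$$
\rho_1=(\id\otimes\beta_{M,P})(\rho\otimes\id),\qquad\rho_2=\id\otimes\rho ,
$$
and the coaction of $M\otimes M$ is $(\rho_1\otimes\id)\rho_2$. So $E_2$ consists
of the maps which intertwine $\rho$ with both $\rho_1$ and $\rho_2$. Let $E'$ be
the space of maps which intertwine $\rho$ with $\rho_2$. As above, $E'=\Psi(A\otimes
B)$ for every $\Psi\in E'$ with $\Psi\equiv1$. By naturality, $\beta_{P,P}$
intertwines $\rho_1$ with $\rho_2$. Hence such a $\Psi$ lies in $E_2$ if and only
if $\cR^{21}\Psi^{21}\in E'$, that is,
\begin{equation}\label{eq:strict}
\Psi\in E_2\iff(\Psi^{21})^{-1}\cR\Psi\in B\otimes A .
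\end{equation}

{\it Step 3: the twist.} Choose $\Psi\in E_2$ with $\Psi\equiv1$. The maps
$\id\otimes\eps$ and $\eps\otimes\id$ intertwine $\rho_1$ and $\rho_2$,
respectively, with $\rho$. So $b_1=(\id\otimes\eps)\Psi$ and
$b_2=(\eps\otimes\id)\Psi$ belong to $B$. After replacing $\Psi$ by
$\eps(b_1)\Psi(b_1^{-1}\otimes b_2^{-1})$, we have $\Psi\in1+\hbar A_0\otimes A_0$.
Set $F=\Psi^{-1}$. By (\ref{eq:strict}), $F^{21}\cR F^{-1}\in B\otimes A$.

Composites and tensor products of comodule maps are comodule maps. Hence
$\Delta(b)\Psi\in E_2$ for $b\in B$, and both $(\Delta\otimes\id)(\Psi)\Psi^{12}$
and $(\id\otimes\Delta)(\Psi)\Psi^{23}$ belong to $E_3$. Condition 2 now follows
from (\ref{eq:free}).

Apply $\eps\otimes\eps\otimes\id\otimes\id$ to the equation in $P\otimes P\otimes
M\otimes M$ which expresses that $\Psi\in E_2$. We obtain
$$
\Delta_M(v)=F^{-1}(v\otimes v).
$$
So $M$ is $M_B$ with the coproduct (\ref{eq:coprod}), and $C=C_B$. Condition 4
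holds because $\Delta_M(v)\in C\otimes C$.

Let $f$ be the reduction of $\hbar^{-1}(F-1)$. By condition 2, the cobar coboundary
$df$ lies in $(U\HH)^{\otimes3}$. Its antisymmetrization vanishes, so $df=df_0$ for
some $f_0\in(U\HH)_0^{\otimes2}$. Multiplying $F$ on the left by an element of
$1+\hbar B_0\otimes B_0$ preserves all that we have proved. We may therefore assume
that $df=0$, so that $f-f^{21}\in\wedge^2\G$. Then $r'=r-f+f^{21}$ lies in
$\G\otimes\G$. It is also the first-order term of $F^{21}\cR F^{-1}$, so
$r'\in\HH\otimes\G$. Write $r'=\sum x^i\otimes y_i$, where $(x^i)$ is a basis of
$\HH$. Since $r'+r'^{\,21}=r+r^{21}$ is the inverse of the bilinear form, the $y_i$
span a Lagrangian complement $L$ of $\HH$, and $r'=r_{\HH,L}$. This is condition 3,
and part a is proved.

{\it Step 4: uniqueness.} Let $(B,F)$ be any strict quantization, and let $v\in
M_B$ be the class of $1$. Then $F^{21}\cR F^{-1}$ fixes $v\otimes v$, so $M_B$ is
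$\cR$-cocommutative. Set $T=F^{-1}(1\otimes v)$ and $\rho(a)=\Delta(a)T$. Since
$\Phi_B$ fixes $1\otimes1\otimes v$,
$$
(\Delta\otimes\id)(F^{-1})(F^{12})^{-1}(1\otimes1\otimes v)
=(\id\otimes\Delta)(F^{-1})(F^{23})^{-1}(1\otimes1\otimes v).
$$
Projecting the second factor to $M_B$ shows that $\rho$ is a coaction. The equation
itself then says that $F^{-1}\in E'$. Condition 2 gives $B\subset A_T$, hence
$B=A_T$ by flatness. By (\ref{eq:strict}), $F^{-1}\in E_2$.

Assume that $C_B\simeq C_{B'}$. By Theorem \ref{thm:ambient}, we may identify $M_B$
with $M_{B'}$ so that $C_B=C_{B'}$. Define $v'$ and $T'$ in the same way from
$(B',F')$. By Lemma \ref{lemma:coact}a, there is $u\equiv1$ with
$\Delta(u)T=T'(u\otimes1)$, and we may assume that $\eps(u)=1$. Then $uv=v'\in
A_+v$, so $u\in A_++AB_0$. Moreover $B'=uBu^{-1}$, and the space $E_2$ attached to
$T'$ is $\Delta(u)E_2(u\otimes u)^{-1}$. Now (\ref{eq:free}) gives
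(\ref{eq:equiv}).

Conversely, if (\ref{eq:equiv}) holds, then $av'\mapsto auv$ is an isomorphism of
module coalgebras $M_{B'}\to M_B$. It sends $A_+v'$ to $A_+uv=A_+v$.
\hfill\qed\medskip

\begin{cor}\label{cor:iff}
A Manin quadruple has a quantization if and only if $X$ has a quantization over
some quantization of $\G_+$. It then has a strict one.
\end{cor}

For example, if $\K$ is a Lie sub-bialgebra of $\G_+$, the space $G_+/K$ is
quantized in \cite[\S 2.2]{EK}. So the quadruple with
$\HH=\K\oplus(\K^\perp\cap\G_-)$ has a strict quantization.

\begin{remark}
Obtaining a quasi-Hopf algebra from the endomorphisms of a comodule is an idea of
Sak\'alo\v s and \v Severa \cite{SS}. They used it to quantize Lie quasi-bialgebras,
a problem first solved in \cite{EH}. Here the coaction is chosen inside $A_+\otimes
C$, and this is what makes $B\cap A_+$ flat. Strictness appears in \cite[\S
4.2]{EKS} as a property of an example.
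\end{remark}

\section{Examples with no quantization}\label{sect:examples}

In view of Corollary \ref{cor:iff}, we look for a Poisson homogeneous space which
resists every quantization of its group. We shall choose a Lie algebra whose
quantizations can all be described.

\subsection{The homogeneous space}

Let $\PP$ be one of the following Poisson algebras:

(i) the Grassmann algebra on $\theta_1,\dots,\theta_5$, with
$\{\theta_i,\theta_j\}=\delta_{ij}$;

(ii) the polynomial algebra $\CC[p,q]$, with $\{p,q\}=1$.

\noindent Let $\PP^k$ be its component of degree $k$, and $\hat\PP$ its completion
for the degree. The Lie algebra $\Sl=\PP^2$ is $\mathfrak{so}_5$ or
$\mathfrak{sl}_2$. The nonzero $\PP^k$ are irreducible self-dual $\Sl$-modules, and
\begin{equation}\label{eq:distinct}
\Hom_\Sl(\PP^k,\PP^l)=0\quad\text{if }k\neq l\text{ and }k+l\text{ is even.}
\end{equation}
Set
$$
\A=\CC E\ltimes\PP,\qquad [E,f]=(k-2)f\quad(f\in\PP^k),\qquad
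\K=\PP^0\oplus\PP^{\geq2}.
$$
We call the eigenvalues of $E$ {\it weights}. In case (i), $\A$ has dimension
$17|16$.

Let $\cO_X=\CC[[s]]\hat\otimes\hat\PP$, with the Poisson bracket of $\PP$ and with
$s$ central. Let $E$ act by $\partial_s$, and $f\in\PP^k$ by
$e^{(k-2)s}\{f,\cdot\}$. This is a transitive action of $\A$ by Poisson vector
fields, with isotropy algebra $\K$. So $X$ is a Poisson homogeneous space for the
zero cobracket. Its dimension is $1|5$ in case (i) and $3$ in case (ii).

\subsection{Rigidity of $\A$}

\begin{lemma}\label{lemma:coh}
The spaces $H^2(\A,\A)$, $H^1(\A,\wedge^2\A)$, $(\wedge^2\A)^\A$ and
$(\wedge^3\A)^\A$ vanish.
\end{lemma}

{\em Proof.} Let $\B=\CC E\oplus\K$, and let $\chi:\PP\to\CC$ be the constant term.
It is a $\B$-module map to the one-dimensional module $\CC_{-2}$ of weight $-2$,
and it identifies $\hat\PP$ with the module coinduced from $\CC_{-2}$. Let $W$ be a
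tensor power of $\PP$. By Shapiro's lemma, restriction followed by $\chi\otimes\id$
gives
$$
H^j(\A,\PP\otimes W)\simeq H^j(\B,\CC_{-2}\otimes W).
$$
All these groups are computed by cochains invariant under $\CC E\oplus\Sl$. In
particular, in case (ii), they do not change when the coefficients are completed
for the weight. On the right, invariant cochains are the $\Sl$-maps
$\wedge^j\B\to W$ which raise the weight by $2$.

For $W=\CC$, the invariant cochains of degrees $0$, $1$, $2$ are spanned by $0$,
$\chi$, $E^*\wedge\chi$, where $E^*$ is the projection $\A\to\A/\PP=\CC$. Let
$D:\A\to\PP$ be the cocycle $x\mapsto[E,x]$, which corresponds to $-2\chi$. Then
$\PP^\A=0$, $H^1(\A,\PP)$ is spanned by $D$, and $H^2(\A,\PP)$ is spanned by
$E^*\wedge D$.

Up to sign, $E^*\wedge D$ is the image of $E^*$ under the connecting map of
$0\to\PP\to\A\to\CC\to0$. Moreover $H^2(\A,\CC)=0$. Indeed, by (\ref{eq:distinct}),
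the only invariant bilinear forms of weight zero are the combinations of
$E^*\otimes E^*$ and the Killing form of $\Sl$, and they are not alternating. Hence
$H^2(\A,\A)=0$.

For $W=\PP$, (\ref{eq:distinct}) shows that there are no nonzero invariant cochains
of degree $0$ or $1$. So $H^0$ and $H^1$ of $\PP\otimes\PP$ vanish, and a nonzero
invariant $2$-cocycle of $\B$ is not a coboundary. Consider the sequence
$$
0\to\wedge^2\PP\to\wedge^2\A\to\PP\to0 .
$$
It gives $(\wedge^2\A)^\A=0$. Its connecting map sends $D$ to the cocycle
$(x,y)\mapsto-2Dx\wedge Dy$. Apply $\chi\otimes\id$ and take $x=1\in\PP^0$,
$y\in\PP^3$. The result is a nonzero multiple of $y$. So this connecting map is
injective, and $H^1(\A,\wedge^2\A)=0$.

For $W=\PP\otimes\PP$, the invariant $0$-cochains are the multiples of the canonical
element of $\PP^3\otimes\PP^3$. This element is not annihilated by $\PP^3$, because
$\{\PP^3,\PP^3\}\neq0$. Hence $(\PP^{\otimes3})^\A=0$. The sequence
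$0\to\wedge^3\PP\to\wedge^3\A\to\wedge^2\PP\to0$ gives $(\wedge^3\A)^\A=0$.
\hfill\qed\medskip

By Lemma \ref{lemma:coh}, every Lie bialgebra structure on $\A$ has the form
$\delta(x)=[\Delta_0(x),\varrho]$ for a unique $\varrho\in\wedge^2\A$. The Schouten
square of $\varrho$ is invariant, hence zero. Let $\pi$ be the transposed Poisson
bracket of $X$. Then $\pi-\varrho\Delta_0$ is the transpose of a Poisson
homogeneous structure for $(\A,\delta)$. We denote this space by $X_\delta$.

The next lemma follows Drinfeld's method for proving rigidity \cite{Dr:qH}.

\begin{lemma}\label{lemma:rigid}
Let $(U,\Delta)$ be a quantized enveloping algebra with $\bar U=U\A$. There are an
algebra isomorphism $U\simeq U\A[[\hbar]]$, reducing to the identity, and a
counital twist $\Theta\equiv1$, such that
$$
\Theta\,\Delta(\cdot)\,\Theta^{-1}=\Delta_0,\qquad
\Theta^{12}(\Delta\otimes\id)(\Theta)=\Theta^{23}(\id\otimes\Delta)(\Theta).
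$$
\end{lemma}

{\em Proof.} We twist $U$ successively as a quasi-bialgebra. Assume that we have a
linear lift $x\mapsto\tilde x\in\Ker\eps$ of $\A$ such that, modulo $\hbar^{k+1}$,
the associator is $1+\hbar^k\phi$ and
$$
\Delta(\tilde x)=\tilde x\otimes1+1\otimes\tilde x+\hbar^k\gamma(x),\qquad
[\tilde x,\tilde y]=\widetilde{[x,y]}+\hbar^k\mu(x,y).
$$
This holds for $k=1$. We remove $\phi$, $\gamma$ and $\mu$ in turn.

The pentagon equation gives $d\phi=0$. After a twist of order $k$,
$\phi\in\wedge^3\A$. Quasi-coassociativity gives $d\gamma(x)=\pm\,x\cdot\phi$. A
coboundary lying in $\wedge^3\A$ is zero, so $\phi$ is invariant, whence $\phi=0$,
and $d\gamma(x)=0$. After changing the lifts at order $k$, $\gamma(x)\in\wedge^2\A$.

Since $\Delta$ is multiplicative, $d\mu(x,y)=\pm\,\partial\gamma(x,y)$, where
$\partial$ is the Chevalley-Eilenberg differential. Again both sides vanish. So
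$\mu$ takes values in $\A$, and $\gamma=\partial j$ for some $j\in\wedge^2\A$. A
twist by $1\pm\hbar^kj$ removes $\gamma$ and keeps $\phi=0$.

The Jacobi identity gives $\partial\mu=0$. As $H^2(\A,\A)=0$, we remove $\mu$ by
adding to $\tilde x$ the lift of an element of $\A$, multiplied by $\hbar^k$. The
twists and the lifts converge, and the lemma follows. \hfill\qed\medskip

\subsection{The obstruction}

Let $R$ be $\CC$, $\CC[\epsilon]/(\epsilon^3)$ or $\CC[[s]]$. The Moyal product on
$(R\hat\otimes\hat\PP)[[\hbar]]$, which is the Clifford product in case (i), has the
commutator
$$
\hbar^{-1}[f,g]=\{f,g\}+\hbar^2\{f,g\}_3+\cdots,
$$
where $\{\ ,\ \}_3$ lowers the total degree by $6$ and the further terms lower it by
more. The map $\{\ ,\ \}_3:\PP^3\otimes\PP^4\to\PP^1$ is nonzero. This is seen on
$\theta_1\theta_2\theta_3\otimes\theta_1\theta_2\theta_3\theta_4$ in case (i), and
on $p^3\otimes q^4$ in case (ii). The centre of the Moyal algebra is $R[[\hbar]]$.

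We recall the formal Darboux theorem: every continuous $R[[\hbar]]$-linear
quantization of $R\hat\otimes\hat\PP$ is isomorphic to the Moyal algebra. Indeed,
lift a basis $(y_i)$ of $\PP^1$. By the Jacobi identity, the first error in the
relations $[y_i,y_j]=\hbar\{y_i,y_j\}$ is a closed $2$-form in the variables $y$.
It is exact, so it can be removed by correcting the lifts. For $R=\CC[[s]]$,
linearity over $R$ need not be assumed: the first error in the relations
$[y_i,s]=0$ is a closed $1$-form, so $s$ has a central lift. The same argument
shows that every continuous $R[[\hbar]]$-linear derivation of the Moyal algebra has
the form $\hbar^{-1}[w,\cdot]$.

The following is a form of the Groenewold--van Hove theorem \cite{Gro}.

\begin{lemma}\label{lemma:gvh}
Let $R$ be $\CC$ or $\CC[\epsilon]/(\epsilon^3)$, and let $\cW$ be a continuous
$R[[\hbar]]$-linear quantization of $R\otimes\hat\PP$. For $2\leq k\leq5$, let
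$\phi_k$ be an even linear map from $\PP^k$ to the continuous $R[[\hbar]]$-linear
derivations of $\cW$, with $\phi_k(f)\equiv a_k\{f,\cdot\}$, $a_k\in R$ and
$a_2=1$. Assume that
$$
[\phi_k(f),\phi_l(g)]=\phi_{k+l-2}(\{f,g\})
$$
when $k=2$, and when $(k,l)=(3,4)$. Then $a_3a_4=0$.
\end{lemma}

{\em Proof.} We may assume that $\cW$ is the Moyal algebra, and identify its
derivations with $\cW/R[[\hbar]]$. The inclusion of $\Sl$ is a Lie algebra morphism
to these derivations, congruent to $\phi_2$. By Whitehead's lemma,
$H^1(\Sl,R\otimes\prod_{l\geq1}\PP^l)=0$. So, after conjugating by an automorphism
congruent to the identity, we have $\phi_2(f)=f$.

The $\phi_k$ are now even $\Sl$-module maps. The $\PP^l$ are pairwise
nonisomorphic as graded $\Sl$-modules, so $\phi_k(f)=\tilde a_kf$, with $\tilde
a_k\in R[[\hbar]]$ and $\tilde a_k\equiv a_k$. The component of degree one of the
relation for $(k,l)=(3,4)$ reads $\hbar^2\tilde a_3\tilde a_4\{f,g\}_3=0$. Hence
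$a_3a_4=0$. \hfill\qed\medskip

\begin{thm}\label{thm:counter}
In either case (i) or (ii), let $\delta$ be any Lie bialgebra structure on $\A$,
and let $U$ be any quantization of $(\A,\delta)$. Then $X_\delta$ has no
quantization over $U$.

In particular, case (i) gives Manin quadruples of Lie superalgebras, with $\G$ of
dimension $34|32$, which have no quantization.
\end{thm}

{\em Proof.} Let $C$ be a quantization of $X_\delta$ over $U$, and let $\Theta$ be
given by Lemma \ref{lemma:rigid}. The coproduct $\Theta\Delta_C$ makes $C$ a module
coalgebra over $(U\A[[\hbar]],\Delta_0)$. The first-order term $j$ of $\Theta$ is a
cobar cocycle, and $\delta(x)=[\Delta_0(x),j-j^{21}]$. So $j-j^{21}=\varrho$, and
the classical limit of the new coproduct is $\pi$.

Dualizing, we obtain a continuous quantization $\cX$ of $\cO_X$ on which $\A$ acts
by continuous derivations, deforming its action on $\cO_X$. By the Darboux theorem,
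$\cX$ is the Moyal algebra over $\CC[[s]]$. The action preserves its centre
$Z=\CC[[s,\hbar]]$, and $\PP$ acts on $Z$ by zero modulo $\hbar$. Since $Z$ is
even, odd elements act on it by zero. The even part of $\PP$ is contained in
$\{\PP,\PP\}$. Therefore, if $\PP$ acts on $Z$ by zero modulo $\hbar^k$, it does so
modulo $\hbar^{2k}$. So $\PP$ annihilates $Z$.

It follows that $\PP$ acts on $\cW=\cX/s\cX$, and $f\in\PP$ acts by $\{f,\cdot\}$
modulo $\hbar$. This contradicts Lemma \ref{lemma:gvh}, with $R=\CC$ and all
$a_k=1$.

In case (i), $X_\delta$ is the homogeneous space of a Manin quadruple with
$\G_+=\A$, and Corollary \ref{cor:iff} gives the last statement.
\hfill\qed\medskip

For $\delta=0$, this quadruple is explicit. We have $\G=\A\ltimes\A^*$, and $\HH$ is
the conjugate of $\PP\oplus\PP^\perp$ by the exponential of $\pm\chi\in\A^*$, where
$\chi(E)=0$ and the sign depends on conventions.

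\begin{remark}
One of the spaces $X_\delta$ is of group type. Indeed, the form $\chi([x,y])$ is
nondegenerate on the subalgebra $\CC E\oplus\PP^1\oplus\PP^0$, so its inverse solves
the classical Yang-Baxter equation. As $\PP^0\subset\K$, a multiple $\varrho$ of
this inverse has the same image in $(\A/\K)^{\otimes2}$ as the bivector of $X$ at
the origin. The bracket of $X_\delta$ then vanishes at the origin, and $\K$ is
coisotropic. A coideal subalgebra $U'\subset U$ which is a flat deformation of
$U\K$ would give a quantization $U/UU'_0$ of $X_\delta$. So the existence problem
for quantum coisotropic subgroups, stated in \cite[\S 3.5]{CG}, has a negative
answer for finite-dimensional Lie superbialgebras.
\end{remark}

\begin{remark}
Etingof and Kazhdan observed that the plane has no quantization invariant under all
symplectomorphisms \cite[\S 2.3]{EK}. That obstruction disappears once the symmetry
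algebra is allowed to deform, since the Moyal bracket deforms $\PP$ and acts on the
Moyal algebra. The role of $E$ is to exclude this deformation, and all others.
\end{remark}

\subsection{Ordinary Lie algebras in families}

Let $\PP=\CC[p,q]$ and $R=\CC[\epsilon]/(\epsilon^3)$. The subspace
$$
\N=\PP^{\leq2}\oplus\epsilon\,\PP^{\leq4}\oplus\epsilon^2\,\PP^{\leq6}\subset R[p,q]
$$
is an ordinary complex Lie algebra of dimension $49$. The Lie algebra $R\otimes\N$
acts transitively on the formal plane over $R$ by Hamiltonian vector fields. With
the zero cobracket, this defines a Manin quadruple of free $R$-modules, in which
$\G_+=R\otimes\N$ and $\G_+\cap\HH$ is a direct summand. The Etingof-Kazhdan
quantization of $\G_+$ is $A_+=U\G_+[[\hbar]]$.

\begin{prop}\label{prop:family}
This Poisson homogeneous space has no $R$-linear quantization over
$U\G_+[[\hbar]]$. So the quadruple has no $R$-linear quantization with this $A_+$.
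\end{prop}

{\em Proof.} Let $\phi_2,\phi_3,\phi_4,\phi_5$ be given by the actions of the
subspaces $\PP^2$, $\epsilon\PP^3$, $\epsilon\PP^4$, $\epsilon^2\PP^5$ of $\N$. Then
$a_3a_4=\epsilon^2\neq0$, which contradicts Lemma \ref{lemma:gvh}.
\hfill\qed\medskip

Unlike Theorem \ref{thm:counter}, this proposition concerns a single quantization
of $\G_+$.

Suppose that a quantization of Manin quadruples were given by contractions of the
structure tensors, traces being allowed, and that its validity followed formally
from the axioms. It would then apply to Lie superalgebras. Theorem
\ref{thm:counter} shows that there is no such formula.

\end{document}
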